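\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\init}{in}

\title[Weighted projective degenerations by power series]{An Elementary Construction of Weighted Projective Degenerations of $\mathbb{P}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

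\begin{document}

\begin{abstract}
DeVleming, Li and Torres proved that two infinite families of weighted projective spaces, indexed by solutions of Markov-type equations, are $\bQ$-Gorenstein degenerations of $\bP^n$. We give a short proof based on monomials and power series. It does not assume the surface case, due to Hacking and Prokhorov, and it needs no obstruction theory, Kodaira-type vanishing or Hilbert schemes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the singular varieties to which complex projective space can specialize. A Fano variety $X$ \textit{admits a $\bQ$-Gorenstein smoothing to $\bP^n$} if it is a fiber of a flat family $\calX\to T$, over a reduced base, whose general fiber is $\bP^n$ and for which $K_{\calX/T}$ is $\bQ$-Cartier. One then also calls $X$ a \textit{$\bQ$-Gorenstein degeneration} of $\bP^n$.

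For surfaces, the degenerations with quotient singularities were classified by Hacking and Prokhorov, following Manetti \cite{M91}. For weighted projective planes the answer is as follows.

\begin{theorem}\cite{HP10}\label{thm:HP}
The well-formed weighted projective planes with a $\bQ$-Gorenstein smoothing to $\bP^2$ are the $\bP(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$. Those with a $\bQ$-Gorenstein smoothing to a quadric are the $\bP(a^2,b^2,2c^2)$ with $a^2+b^2+2c^2=4abc$.
\end{theorem}

In dimension three, DeVleming \cite{DeV22} conjectured that the same two equations account for all weighted projective degenerations of $\bP^3$; see \cite{CL26} for recent progress. Existence in every dimension is the main theorem of DeVleming, Li and Torres. Below, $(w)_k$ stands for $k$ copies of the weight $w$.

\begin{theorem}\cite[Theorem 1.6]{DLT26}\label{thm:main}
Let $X$ be a well-formed weighted projective space of one of the following types:
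\begin{enumerate}
\item $\bP(a^2,b^2,c^2,(abc)_{n-2})$, with $n\ge2$ and $a^2+b^2+c^2=3abc$;
\item $\bP(a^2,b^2,2c^2,4abc,(2abc)_{n-3})$, with $n\ge3$ and $a^2+b^2+2c^2=4abc$.
\end{enumerate}
Then $X$ is a $\bQ$-Gorenstein degeneration of $\bP^n$.
\end{theorem}

The proof in \cite{DLT26} starts from Theorem \ref{thm:HP}, whose smoothings come from local-to-global obstruction theory, and takes orbifold cones in families. Kodaira-type vanishing on klt Fano varieties identifies the fibers. A volume computation and a numerical criterion of Koll\'ar show that the new family is $\bQ$-Gorenstein. For type (2), two degenerations are then composed in a Hilbert scheme.

We prove Theorem \ref{thm:main} without any of these inputs, including Theorem \ref{thm:HP}. The family we obtain is defined over $\bA^1$, is trivial away from the origin, and has $\bQ$-factorial total space.

\subsection{Outline of the proof}
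A suitable homogeneous coordinate ring $R$ of either plane in Theorem \ref{thm:HP} is the intersection of three rings of Laurent polynomials, each defined by asking one exponent to be nonnegative. We move these three rings by power series substitutions and intersect them again. The result is a deformation of $R$ to the coordinate ring of $\bP^2$ or of a quadric (Section \ref{sec:gluing}).

It follows that the coordinate ring of $X$ is generated by leading coefficients of polynomials in $n+1$ power series. Once the series are truncated, a single rank count gives an algebraic family, identifies all its fibers, and shows that its coordinate ring is factorial (Section \ref{sec:degens}).

\subsection{Relation to earlier work}
The local smoothing $uv=s^e+t$ goes back to Wahl \cite{W81} and Koll\'ar--Shepherd-Barron \cite{KSB88}. The substitutions $\sigma_k$ below are wall-crossing automorphisms as in \cite{KS06,GS11}. These, and the closely related mutations, were used to deform toric varieties by Ilten \cite{I12}, Prince \cite{P15} and Filip \cite{F25}; the last paper treats Gorenstein toric threefold singularities, of which $\Spec R$ is one. Lemmas \ref{lem:triangle} and \ref{lem:flat} are monomial substitutes for the cohomological arguments in \cite[Section 3]{HP10} and \cite[Lemma 3.6]{DLT26}. Lemma \ref{lem:criterion} adapts the familiar Hilbert function test for SAGBI or Khovanskii bases (see \cite{KaM19} for these). The idea of reaching $\bP^n$ from the plane and the quadric by adjoining variables is that of \cite{DLT26}.

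\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}
Put $K=\bC((t))$. For a $\bZ$-graded $\bC$-algebra $D$, let $\widehat D=\bigoplus_m D_m[[t]]$, with $t$ in degree zero. The \textit{reduction} of $f\in\widehat D$ is its value at $t=0$, and $f$ is a \textit{lift} of its reduction. If $f\neq0$, then $\init f\in D$ denotes its first nonzero coefficient. A $\bC[[t]]$-subalgebra $C\subset \widehat D$ is \textit{saturated} if $C\cap t\widehat D=tC$. In that case reduction embeds $C/tC$ in $D$.

Besides generalities on graded rings, we use three textbook results.
\begin{itemize}
\item[(F1)] A Noetherian domain $B$ is factorial if $B[1/t]$ is factorial for some prime element $t$ (Nagata; \cite[Theorem 20.2]{Mat86}).
\item[(F2)] A normal affine semigroup ring is Cohen--Macaulay, and its graded canonical module is the ideal spanned by the interior monomials (Hochster, Danilov, Stanley; \cite[Theorem 6.3.5]{BH98}).
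\item[(F3)] Over an algebraically closed field, a smooth del Pezzo surface with no $(-1)$-curve is $\bP^2$ or $\bP^1\times\bP^1$ \cite[\S24]{Man86}.
\end{itemize}

\subsection{A Veronese ring and its charts}
Fix $X$ as in Theorem \ref{thm:main}, and let $d\in\{1,2\}$ be its type. Set
\[
(r_1,r_2,r_3)=(a,b,c),\quad (e_1,e_2,e_3)=(a,b,dc),\quad w_i=e_ir_i,\quad e=e_1e_2e_3,\quad \iota=4-d.
\]
The first three weights of $X$ are $w_1,w_2,w_3$, the others are $e$ or $2e$, and both equations read
\[
w_1+w_2+w_3=\iota e.
\]
A prime dividing two of the $w_i$ would divide $e$, and hence all the weights of $X$. So the $w_i$ are pairwise coprime. Moreover, $\iota$ is prime to each $r_k$. For $d=1$, this holds because a sum of two coprime squares is not divisible by $3$. For $d=2$, the numbers $a,b$ are odd, and the equation modulo $4$ shows that $c$ is odd.

Give $x_i$ weight $w_i$. Let $\Lambda\subset\bC[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$ be the graded ring whose degree $m$ part is spanned by the Laurent monomials of weight $me$. Let $P^i\subset\Lambda$ be spanned by the monomials in which $x_i$ has nonnegative exponent. Then
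\[
R=P^1\cap P^2\cap P^3
\]
is the $e$-th Veronese ring of $\bC[x_1,x_2,x_3]$. It contains $s=x_1x_2x_3$ in degree $\iota$. By (F2), $R$ is Cohen--Macaulay with canonical module $sR\cong R(-\iota)$.

From now on, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. As $r_k$ is prime to $e_ie_j$, we can choose $\alpha\in\bZ$ with $e_ie_j\mid w_i+\alpha r_k$. Suppressing the dependence on $k$, put
\[
z=x_k^{e_ie_j},\qquad u=x_i^{e_k}x_k^{\alpha},\qquad v=s^{e_k}/u=x_j^{e_k}x_k^{e_k-\alpha}.
\]
These lie in $\Lambda$, with $\deg z=r_k$ and $\deg u=(w_i+\alpha r_k)/(e_ie_j)$. In particular,
\begin{equation}\label{eqn:coprime}
\deg u\text{ and }\deg s\text{ are prime to }\deg z.
\end{equation}

\begin{lemma}\label{lem:chart}
We have $P^i\cap P^j=R[1/z]=\bC[u,v,s,z^{\pm1}]$.
\end{lemma}

\begin{proof}
The only point to check is that a monomial of $P^i\cap P^j$ lies in the last ring. After division by a power of $s$, it does not involve both $x_i$ and $x_j$. Its weight is divisible by $e_k$, which divides $w_k$ and is prime to $w_iw_j$, so the remaining exponent of $x_i$ or $x_j$ is divisible by $e_k$. Dividing by a power of $u$ or $v$ leaves a power of $x_k$ that lies in $\Lambda$, and this is a power of $z$.
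\end{proof}

\section{A gluing construction}\label{sec:gluing}

In this section, we deform $R$ inside $\widehat\Lambda$. Let $G$ be the group of automorphisms of $\bC[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}][[t]]$ given by substitutions
\[
x_l\mapsto x_l(1+tf_l),\qquad f_1,f_2,f_3\in\Lambda_0[[t]].
\]
It acts on $\widehat\Lambda$, preserving degrees and reductions. Let $G^i\subset G$ be the stabilizer of $\widehat P^i$. A substitution with $f_1,f_2,f_3\in\widehat P^i$ belongs to $G^i$: it maps $\widehat P^i$ into itself, and does so bijectively because it is the identity modulo $t$.

We first smooth each chart separately.

\begin{lemma}\label{lem:local}
Let $h=\iota e_k/r_k\in\bZ$. There is $\sigma_k\in G$ such that $\widehat P^i\cap\sigma_k(\widehat P^j)$ contains homogeneous lifts $U,V,S,Z^{\pm1}$ of $u,v,s,z^{\pm1}$ with
\begin{equation}\label{eqn:local}
UV=S^{e_k}+tZ^h.
\end{equation}
\end{lemma}

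\begin{proof}
The monomial $\xi=z^h/s^{e_k}$ has degree zero. Define
\[
\sigma_k\colon\quad x_i\mapsto x_i(1+t\xi)^{1/e_k},\qquad x_j\mapsto x_j(1+t\xi)^{-1/e_k},\qquad x_k\mapsto x_k.
\]
It fixes $s$, $z$ and $\xi$. Take $S=s$, $Z=z$, and
\[
U=u+tz^h/v=\sigma_k(u),\qquad V=v=\sigma_k(v+tz^h/u).
\]
These lie in both rings, since $v$ does not involve $x_i$ and $u$ does not involve $x_j$.
\end{proof}

Next, we fit the three smoothings together.

\begin{lemma}\label{lem:triangle}
There are $g_1,g_2,g_3\in G$ such that the rings $Q^i=g_i(\widehat P^i)$ satisfy
\[
Q^i\cap Q^j=g_i\bigl(\widehat P^i\cap\sigma_k(\widehat P^j)\bigr)
\]
for all three cyclic permutations $(i,j,k)$.
\end{lemma}

\begin{proof}
It is enough to find $p_i\in G^i$ with
\[
\sigma_3p_2\,\sigma_1p_3\,\sigma_2p_1=1,
\]
for then $g_1=1$, $g_2=\sigma_3p_2$ and $g_3=g_2\sigma_1p_3$ satisfy $g_j=g_i\sigma_kp_j$ in all three cases.

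The choice $p_i=1$ is a solution modulo $t$. Given a solution modulo $t^N$, the product acts modulo $t^{N+1}$ by $x_l\mapsto x_l(1+t^Nf_l)$ with $f_l\in\Lambda_0$. A monomial of weight zero cannot have three negative exponents, so $f_l=f_{l1}+f_{l2}+f_{l3}$ with $f_{li}\in P^i\cap\Lambda_0$. Compose $p_i$ with the element $x_l\mapsto x_l(1-t^Nf_{li})$ of $G^i$. These corrections are central in $G$ modulo $t^{N+1}$, so we get a solution modulo $t^{N+1}$. Now pass to the limit.
\end{proof}

By Lemmas \ref{lem:local} and \ref{lem:triangle}, each ring $Q^i\cap Q^j$ contains homogeneous lifts $U,V,S,Z^{\pm1}$ satisfying \eqref{eqn:local}. By Lemma \ref{lem:chart}, it therefore reduces onto $P^i\cap P^j$. Our deformation of $R$ is the graded ring
\[
A=Q^1\cap Q^2\cap Q^3.
\]
The rings $Q^i$, and hence their intersections, are saturated and are $t$-adically complete in each degree.

\begin{lemma}\label{lem:flat}
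We have $A/tA=R$. The $\bC[[t]]$-algebra $A$ is finitely generated, and $A_m$ is free of rank $\dim R_m$.
\end{lemma}

\begin{proof}
Since $Q^i$ reduces to $P^i$, we have $A/tA\subset R$. Conversely, an element of $R_m$ has lifts $f_{12},f_{23},f_{31}$ of degree $m$ with $f_{ij}\in Q^i\cap Q^j$. Suppose that they agree modulo $t^N$, where $N\geq1$, and let $\phi_{ij}\in\Lambda_m$ be their coefficients of $t^N$. Then $f_{ij}-f_{jk}\in t^NQ^j$, so $\phi_{ij}-\phi_{jk}\in P^j$. By adding an element of $t^N(Q^i\cap Q^j)$ to $f_{ij}$, we may change $\phi_{ij}$ by any element of $P^i\cap P^j$ of degree $m$.

Consider the coefficients of one monomial in $\phi_{12},\phi_{23},\phi_{31}$. If it has at least two negative exponents, the three coefficients already agree. If only its $x_j$-exponent is negative, those in $\phi_{ij}$ and $\phi_{jk}$ agree, and the third can be changed at will. If it has no negative exponent, all three can be changed. So the lifts can be made to agree modulo $t^{N+1}$, and in the limit we get a lift in $A$.

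By completeness, lifts of a basis of $R_m$ form a basis of $A_m$. Hence homogeneous lifts of generators of $R$ generate $A$.
\end{proof}

Finally, we identify the generic fiber $A_K=A[1/t]$.

\begin{proposition}\label{prop:generic}
Let $\theta=(\theta_0,\theta_1,\dots)$ be a basis of $A_1$. If $d=1$, then $A_K$ is the polynomial ring $K[\theta_0,\theta_1,\theta_2]$. If $d=2$, then $A_K$ is generated by $\theta_0,\dots,\theta_3$ subject to one nondegenerate quadratic relation.
\end{proposition}

\begin{proof}
We first transfer \eqref{eqn:local} to $A$. Put $C=Q^i\cap Q^j$, and let $f\in A$ be a homogeneous lift of $z$. Since $f/Z\in1+tC_0$, the element $f$ is a unit of $C$. The rings $A[1/f]\subset C$ are saturated and both reduce onto $R[1/z]$, so $C=A[1/f]+tC=A[1/f]+t^2C$. After changing $U,V,S,Z$ modulo $t^2$, we may therefore assume that they are homogeneous elements of $A[1/f]$, with
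\begin{equation}\label{eqn:inA}
UV-S^{e_k}=tE,\qquad E\in A[1/f]\text{ a lift of }z^h.
\end{equation}

Let $Y=\Spec A\setminus V(A_+)$, with the $\bG_m$-action given by the grading. We claim that $Y_K$ is smooth and that $\bG_m$ acts freely on it. Let $p$ be a closed point of the special fiber of $Y$, and choose $k$ with $z(p)\ne0$. The local ring $\calO_{Y,p}$ has dimension four. By Lemma \ref{lem:chart}, its maximal ideal is generated by
\[
t,\quad U-U(p),\quad V-V(p),\quad S-S(p),\quad Z-Z(p).
\]
As $E$ is a unit at $p$, equation \eqref{eqn:inA} makes $t$ redundant. So $\calO_{Y,p}$ and all its localizations are regular. Next, let $\ell$ be a prime. Homogeneous functions of degree prime to $\ell$ vanish on the fixed locus of $\mu_\ell\subset\bG_m$. If $\ell\nmid\deg z$, this locus misses $p$. If $\ell\mid\deg z$, then $U$ and $S$ vanish on it by \eqref{eqn:coprime}, so near $p$ it lies in $(t=0)$ by \eqref{eqn:inA}.

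Thus the singular locus of $Y_K$ and the fixed locus of each $\mu_\ell$ in $Y_K$ have closures in $Y$ that miss the special fiber. These closures are $\bG_m$-stable, so they come from closed subsets of $\Proj A$. As $\Proj A$ is proper over $\bC[[t]]$, they are empty. This proves the claim.

It follows that $Y_K$ is a $\bG_m$-torsor over $\Sigma=\Proj A_K$. So $\Sigma$ is a smooth projective surface, $L=\calO_\Sigma(1)$ is an ample line bundle, and $\calO_\Sigma(m)=L^m$. Recall that $R=A/tA$ is Cohen--Macaulay with canonical module $R(-\iota)$. Since $t$ is a nonzerodivisor of degree zero, the corresponding statement holds for $A$, and so for $A_K$ \cite[\S3.6]{BH98}. Hence
\[
A_K=\bigoplus_{m\ge0}H^0(\Sigma,L^m)\qquad\text{and}\qquad\omega_\Sigma\cong L^{-\iota}.
\]
In particular, $\Sigma_{\overline K}$ is a connected del Pezzo surface, and it has no $(-1)$-curve because $\iota\ge2$. By (F3), the pair $(\Sigma,L)$ becomes $(\bP^2,\calO(1))$ over $\overline K$ if $\iota=3$, and $(\bP^1\times\bP^1,\calO(1,1))$ if $\iota=2$. The assertions can be checked over $\overline K$, so the proof is complete.
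\end{proof}

\section{Degenerations of $\bP^n$}\label{sec:degens}

In this section, we pass from power series to algebraic families and prove Theorem \ref{thm:main}. Both types are handled by one criterion.

\begin{lemma}\label{lem:criterion}
Let $D$ be a $\bZ$-graded domain over $\bC$, and let $\eta_0,\dots,\eta_n\in D_1[[t]]$. Let $F_1,\dots,F_q$ be forms of positive degree over $\bC[[t]]$ with $F_l(\eta)\neq0$. Suppose that the subalgebra $R'\subset D$ generated by the elements $\init F_l(\eta)$ has Hilbert series $(1-\lambda)^{-n-1}$. Then $\Proj R'$ is the fiber over $0$ of a flat projective family $\calX\to\bA^1$ such that $\calX$ is normal and $\bQ$-factorial and $\calX\setminus\calX_0\cong\bP^n\times(\bA^1\setminus0)$.
\end{lemma}

\begin{proof}
Truncating the $\eta_i$ and the coefficients of the $F_l$ at a high power of $t$ does not change $\init F_l(\eta)$. So we may assume that they are polynomials in $t$. Let $\nu_l$ be the order of $F_l(\eta)$ in $t$, and put
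\[
B=\bC[t]\bigl[\eta_0,\dots,\eta_n,\ t^{-\nu_1}F_1(\eta),\dots,t^{-\nu_q}F_q(\eta)\bigr]\subset D[t],\qquad \calX=\Proj B.
\]
Each $B_m$ is a finitely generated torsion-free $\bC[t]$-module, so it is free. Its rank is at most $\binom{m+n}{n}$, because the $\eta_i$ generate $B[1/t]$ over $\bC[t^{\pm1}]$. On the other hand, the image of the reduction map $B_m/tB_m\to D_m$ contains $R'_m$, which has dimension $\binom{m+n}{n}$. So the rank equals $\binom{m+n}{n}$. It follows that $B/tB\cong R'$ and that $B[1/t]$ is a polynomial ring over $\bC[t^{\pm1}]$ in the $\eta_i$.

As $R'$ is a domain, $t$ is prime, and $B$ is factorial by (F1). Hence $\calX$ is normal. Every prime divisor on it is the zero set of one homogeneous element, and so is $\bQ$-Cartier.
\end{proof}

\begin{example}
For the Markov triple $(1,1,2)$, we have $R=\bC[x_1^2,x_1x_2,x_2^2,x_3]$. Take $D=\Lambda$ and $\eta=(x_1^2,\ x_1x_2,\ x_2^2+tx_3/x_1^2)$. Then $\eta_0\eta_2-\eta_1^2=tx_3$, and the lemma gives the usual smoothing of $\bP(1,1,4)$.
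\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:flat} and Proposition \ref{prop:generic}, the Hilbert series of $R$ is $(1-\lambda^d)/(1-\lambda)^4$. Lift finitely many homogeneous generators of $R$ to $A$, write the lifts as forms in $\theta$ over $K$, and multiply by powers of $t$ to clear denominators. This gives forms $F_l$ over $\bC[[t]]$ such that the elements $\init F_l(\theta)$ generate $R$. Let $D=\Lambda[y_1,\dots,y_{n-2}]$, with new variables of degree one.

If $d=1$, take
\[
\eta=(\theta_0,\theta_1,\theta_2,y_1,\dots,y_{n-2}),\qquad R'=R[y_1,\dots,y_{n-2}].
\]

If $d=2$, write the quadratic relation as $\Phi(\theta)=0$, with $\Phi$ defined over $\bC[[t]]$. The partial derivative $\partial_0\Phi$ is a nonzero linear form, so $\rho=\init\partial_0\Phi(\theta)$ is a nonzero element of $R_1$. Take
\[
\eta=(\theta_0+t^Ny_1,\theta_1,\theta_2,\theta_3,y_2,\dots,y_{n-2}),\qquad R'=R[\rho y_1,y_2,\dots,y_{n-2}].
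\]
Regarding $F_l$ and $\Phi$ as forms in the first four coordinates, we have
\[
F_l(\eta)\equiv F_l(\theta)\pmod{t^N},\qquad \Phi(\eta)\equiv t^Ny_1\,\partial_0\Phi(\theta)\pmod{t^{2N}}.
\]
For large $N$, therefore, $\init F_l(\eta)=\init F_l(\theta)$ and $\init\Phi(\eta)=\rho y_1$.

In both cases, $R'$ is generated by first nonzero coefficients of forms in $\eta$. It is a polynomial ring over $R$ in $n-2$ variables, of degrees $1,\dots,1$ if $d=1$ and $2,1,\dots,1$ if $d=2$. So its Hilbert series is $(1-\lambda)^{-n-1}$. It is also the $e$-th Veronese ring of the weighted polynomial ring defining $X$, so $\Proj R'=X$. Lemma \ref{lem:criterion} now gives a smoothing of $X$ to $\bP^n$. Its total space is $\bQ$-factorial, so $K_{\calX/\bA^1}$ is $\bQ$-Cartier.
\end{proof}

\begin{remark}
The general cone theorem \cite[Theorem 1.7]{DLT26} was not needed above. Factoriality shortens its proof as well, although here we keep the vanishing step and the klt hypothesis of \cite[Lemma 3.6]{DLT26}. Let $\calX$ be a $\bQ$-Gorenstein degeneration of $\bP^n$ to any klt Fano variety $X$, over the local ring of a smooth curve with uniformizer $t$. By Tsen's theorem, the generic fiber is a projective space. Let $H$ be the closure of a hyperplane, so that $(n+1)H\sim-K_{\calX}$ and $L=H|_X$ is the limit of $\calO(1)$. Put $B=\bigoplus_{m\ge0}H^0(\calX,mH)$. As $\calX$ is klt, the sheaves $\calO_{\calX}(mH)$ are Cohen--Macaulay \cite[5.50, 5.25]{KM98}, and their $H^1$ vanishes by Kawamata--Viehweg. Thus $B/tB=\bigoplus_{m\ge0}H^0(X,mL)$, and $\Proj B[y]$ is a degeneration of $\bP^{n+1}$ to the projective orbifold cone over $(X,L)$. It is $\bQ$-Gorenstein because $B[y]$ is factorial by (F1). That such a cone is klt was already known; see the references in \cite[Section 3]{DLT26}.
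\end{remark}

\end{document}
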